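# A shorter proof that RM(3,8) has covering radius 56, and a computer-free bound for RM(3,7)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $\mathrm{nl}_r(f)$ for the distance from a Boolean function $f$ in $n$ variables to $\mathrm{RM}(r,n)$. Write $\rho(r,n)$ for its maximum over $f$.

**Previous results.** Wang [W] proved $\rho(2,7)=40$. Hou [H] proved $20\le\rho(3,7)\le23$. Gao, Kan, Li and Wang [GKLW] proved $\rho(3,7)=20$ by a computer search, and Gillot and Langevin [GL] reproved it by classifying 3486 classes of cosets. Hence $\rho(3,8)\le60$. Gao [G] showed that the maximum of $\mathrm{nl}_3$ on $\mathrm{RM}(4,8)$ is 56.

Zhao and Wu [ZW] proved $\rho(3,8)=56$, and I know of no other proof. They treat even and odd weights separately and use five machine computations of their own:

- (a) covers for quartic derivatives;
- (b) a check of eight seven-variable cosets;
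- (c) a check of "stars" of quadratic forms;
- (d) cubic corrections for 1711 classes of sextics;
- (e) covers for cubic derivatives.

**What is new.** I give new proofs of three known statements.

**Theorem A.** $\rho(3,7)\le20$.

**Theorem B.** Every seven-variable function of degree exactly six has $\mathrm{nl}_3\le18$.

**Theorem C.** $\rho(3,8)=56$.

Theorems A and B come from one counting identity for the self-dual code $\mathrm{RM}(3,7)$, and their proofs are independent of [ZW]. The proof of Theorem A uses no machine computation, and I know of no earlier proof with this property. The proof of Theorem B uses published six-variable tables and replaces (d).

Theorem C then takes about a page. It does not need (e), the even-weight half of [ZW], or the rigidity and Gram-rank lemmas of that paper.

**What is not achieved.** This is only a partial simplification. My proof of Theorem C still imports from [ZW] the three statements (Z1)–(Z3) below. They rest on (a), (b) and (c) and contain a substantial part of the difficulty. I was not able to prove them by hand or to avoid them.

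## 2. Notation and quoted results

A function is *even* or *odd* according to its weight. Put $\langle f,g\rangle=\sum_xf(x)g(x)\in\mathbb F_2$. The *first and second moments* of $f$ are $\sum_x f(x)x$ and $\sum_x f(x)xx^{\mathsf T}$. If $f$ is odd with moments $v$ and $M$, its *covariance* is $M+vv^{\mathsf T}$.

"Cubic" means of degree at most three, and similarly for other degrees. Recall that $\mathrm{RM}(r,n)^\perp=\mathrm{RM}(n-r-1,n)$. In particular, a seven-variable function has degree exactly six if and only if it is even with nonzero first moment.

Put $\mathrm{ml}(g)=\max_c\mathrm{nl}_2(g+c)$, where $c$ ranges over cubics. Let $f,g$ be the *halves* of $F$ on two complementary hyperplanes, identified by a translation. A quadratic on one hyperplane, extended by zero, is cubic. So for every cubic $c$,

$$\mathrm{nl}_3(F)\le \mathrm{wt}(f+c)+\mathrm{nl}_2(g+c),\qquad\text{whence}\qquad \mathrm{nl}_3(F)\le\mathrm{nl}_3(f)+\mathrm{ml}(g).\tag{1}$$

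Changing one value of a function changes $\mathrm{nl}_3$ by at most one. To prove $\rho(3,n)<d$ it therefore suffices to exclude the single value $\mathrm{nl}_3=d$. This standard remark is also used in [GKLW].

**Six-variable types.** A coset of $\mathrm{RM}(3,6)$ is determined by its moments of order at most two. The classification of symmetric bilinear forms gives eleven affine classes of cosets (see [SL]). They are represented by the indicators of the following sets:

- $I_k$, for $0\le k\le7$: a set of $k$ affinely independent points.
- $C_k$, for $k=4,6,8$: a *circuit*, meaning $k$ points whose only affine relation is that their sum is zero.

In each case $\mathrm{nl}_3=k$. For types $I_5$ and $C_6$ the points span a 4-flat. Its direction space depends only on the coset, being the image of the covariance or of the second moment, respectively. I call it the *direction* of the function.

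I use the following published results.

**(P1)** [W] $\rho(2,7)=40$. Hence odd seven-variable functions have $\mathrm{ml}\le39$.

**(P2)** [G] The maximum of $\mathrm{nl}_3$ on $\mathrm{RM}(4,8)$ is 56.

**(P3)** [GKLW] In six variables, $\mathrm{ml}$ takes these values:

| type | $I_0$ | $I_1$ | $I_2,C_4,C_6$ | $I_3,I_5,I_7$ | $I_4,I_6,C_8$ |
|---|---|---|---|---|---|
| $\mathrm{ml}$ | 18 | 17 | 16 | 15 | 14 |

**(P4)** [W, Lemma 3] Up to affine equivalence and addition of a quadratic, there are seven six-variable functions with $\mathrm{nl}_2=15$. Those of type $I_5$ are Wang's $fun_9$ and $fun_{11}$, namely

$$x_1\cdots x_6+x_1x_2\sigma+x_1(x_3x_5+x_4x_5+x_4x_6)+x_2(x_3x_4+\varepsilon\sigma),$$

where $\sigma=x_3x_6+x_4x_5$ and $\varepsilon\in\mathbb F_2$.

The following statements from [ZW] are used only in Section 3.

**(Z1)** If $h\in\mathrm{RM}(5,8)$ and $\delta_p$ is a point indicator, then $\mathrm{nl}_3(h+\delta_p)\le55$.

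**(Z2)** An odd seven-variable function with $\mathrm{nl}_3=19$ and nonzero covariance has $\mathrm{ml}\le37$.

**(Z3)** A seven-variable function with two complementary odd halves, neither of type $I_1$, has $\mathrm{nl}_2\le38$.

## 3. Proof of Theorem C from Theorems A and B

The lower bound is (P2). For the upper bound, suppose that $\mathrm{nl}_3(F)=57$. Then $F$ is odd. Following [ZW], translate so that its first moment is zero, and put

$$M=\sum_xF(x)xx^{\mathsf T},\qquad T_\alpha=\sum_x(\alpha\cdot x)F(x)xx^{\mathsf T}.$$

If $M=0$, then $F+\delta_0\in\mathrm{RM}(5,8)$, contrary to (Z1). So $M$ is a nonzero alternating matrix.

Take $\alpha$ with $M\alpha\ne0$. Let $O$ and $E$ be the halves of $F$ on $\alpha\cdot x=0$ and $\alpha\cdot x=1$. The half $E$ is even with first moment $M\alpha$, so $\mathrm{nl}_3(E)\le18$ by Theorem B. Equality holds by (1) and (P1).

**Step 1: $\mathrm{ml}(E)\le38$.** Use coordinates $(y,t)\in\mathbb F_2^6\times\mathbb F_2$ with the $t$-axis along the first moment of $E$. Then $E$ is odd on every hyperplane $t=\lambda(y)$ with $\lambda$ affine. If exactly one of two complementary such halves had type $I_1$, then (1) and (P3) would give $\mathrm{nl}_3(E)\le1+15$, which is false.

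Suppose the halves $t=0$ and $t=1$ both have type $I_1$. Then

$$E=c_0(y)+t\,c(y)+\delta_p(y)$$

with $c_0,c$ cubic. Here $\deg c=3$, since otherwise $\mathrm{nl}_3(E)\le2$. Choose a variable $y_i$ missing from a cubic monomial of $c$. Then $y_ic$ has degree four, so neither of the halves $t=y_i$ and $t=y_i+1$ has type $I_1$.

In every case, therefore, (Z3) applies to $E$ plus any cubic.

**Step 2: $F$ is a quartic plus three points.** By (1), Step 1 and Theorem A, we have $\mathrm{nl}_3(O)=19$. By (1) again, $\mathrm{ml}(O)\ge57-18=39$. So (Z2) shows that $O$ has zero covariance. That is,

$$T_\alpha=M+(M\alpha)(M\alpha)^{\mathsf T}\qquad\text{whenever }M\alpha\ne0.\tag{2}$$

Choose $\alpha,\beta$ with $v=M\alpha$ and $w=M\beta$ independent. Adding (2) for $\alpha$, $\beta$ and $\alpha+\beta$ gives $M=vw^{\mathsf T}+wv^{\mathsf T}$.

The indicator of $S=\{v,w,v+w\}$ is odd, has first moment zero and second moment $M$, and also satisfies (2). The vectors $\alpha$ in (2) span the whole space. So $F$ and $1_S$ have the same moments of order at most three, and $Q=F+1_S$ is quartic.

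**Step 3: the contradiction.** This step is the three-point argument of [ZW]. Let $r$ be a word of minimum weight in $Q+\mathrm{RM}(3,8)$. Its weight is at least $57-3$, and at most 56 by (P2). Since $Q$ is quartic, every translate of $r$ lies in the same coset.

If two points of $r$ lie in one coset of $\langle v,w\rangle$, translate them into $S$. This gives $\mathrm{nl}_3(F)\le56+3-4=55$, a contradiction.

Otherwise, summing $r$ over the cosets of $\langle v,w\rangle$ gives a six-variable quadratic of weight $\mathrm{wt}(r)$. But no such quadratic has weight strictly between 48 and 64. ∎

## 4. A counting identity

The method starts from Delsarte's annihilator polynomial [D]. Here the polynomial is allowed to be nonzero at the three lowest nonzero weights. Their contribution is then evaluated from the types of the hyperplane restrictions.

Fix $f$ and put $\chi(c)=(-1)^{\langle f,c\rangle}$. Sets are identified with their indicators.

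**Lemma 1.** Let $D$ be a binary linear code of length $n$, and put $y(c)=(n-2\,\mathrm{wt}\,c)/8$. Suppose $f+D^\perp$ has no word of weight less than $d$ and has $N_d$ words of weight $d$. Then for every monic polynomial $P$ of degree $d$,

$$\sum_{c\in D}\chi(c)P(y(c))=|D|\,d!\,8^{-d}N_d.$$

*Proof.* We have $(8y(c))^j=\sum(-1)^{c(x_1)+\dots+c(x_j)}$, summed over all $j$-tuples of coordinates. After multiplying by $\chi(c)$ and summing over $c$, only the tuples with $\delta_{x_1}+\dots+\delta_{x_j}\in f+D^\perp$ survive. ∎

### 4.1 Three linear equations

Let $f$ have seven variables. The code $\mathrm{RM}(3,7)$ is self-dual and its weights are divisible by four [MS], so $y$ is an integer. By Kasami and Tokura [KT], its nonzero words of weight less than 32 are the affine images of

$$x_1x_2x_3,\qquad x_1(x_2x_3+x_4x_5),\qquad x_1(x_2x_3+x_4x_5+x_6x_7),\qquad x_1x_2x_3+x_4x_5x_6.$$

Their weights are 16, 24, 28 and 28. So the only values of $y$ above 8 are $16,12,10,9$.

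Let $a_w$ be the sum of $\chi$ over the codewords of weight $w$, and put $a=a_{16}$. Complementing a codeword negates $y$ and multiplies $\chi$ by $(-1)^{\mathrm{wt}f}$.

The polynomials $\binom{y+8}{17}$ and $\binom{y+9}{19}$ are odd, and $y\binom{y+8}{17}$ is even. All three vanish at the integers with $|y|\le8$. Lemma 1, with $N_d=0$, gives respectively

$$346104+1140a+18a_{24}+a_{28}=0\qquad(f\text{ odd},\ \mathrm{nl}_3(f)\ge19),\tag{3}$$

$$177100+210a+a_{24}=0\qquad(f\text{ odd},\ \mathrm{nl}_3(f)\ge21),\tag{4}$$

$$615296+1520a+20a_{24}+a_{28}=0\qquad(f\text{ even},\ \mathrm{nl}_3(f)\ge20).\tag{5}$$

### 4.2 Local sums

Call a flat even, odd or cubic if the restriction of $f$ to it is so. For a 5-flat $K$, let $\beta(K)$ be the sum of $\chi$ over the 62 four-flats in $K$. Summing $\chi$ over all affine functions on $K$ shows that

$$\beta(K)=\begin{cases}62&\text{if $K$ is cubic,}\\-2&\text{if $K$ is even but not cubic,}\\0&\text{if $K$ is odd.}\end{cases}$$

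Now let $H$ be a hyperplane with $\mathrm{nl}_3(f|_H)\ge3$. Let $\nu$ and $m$ be the numbers of even and of cubic 5-flats in $H$. Put

$$\pi=\sum_{K\subset H}\beta(K)\beta(H\setminus K).$$

A 5-flat in $H$ is cubic exactly when it meets the representing set of $f|_H$ in the empty set or in a whole circuit. This gives:

- for $I_k$ with $k$ odd: $\nu=63$, $m=2^{7-k}-1$, $\pi=0$;
- for $I_k$ with $k$ even: $\nu=62$, $m=2^{7-k}-1$, $\pi=248-256m$;
- for $C_k$: $\nu=126$, $m=2^{9-k}-2$, $\pi=504+3840m$.

Let $b_w$ be the sum of $\chi$ over the quadratics of weight $w$ on $H$, and put $b=b_{16}$. Each 4-flat of $H$ lies in three 5-flats of $H$, so $3b=64m-2\nu$.

The weights of $\mathrm{RM}(2,6)$ below 32 are $0,16,24,28$, with $y=8,4,2,1$. For odd $H$, Lemma 1 applied to $y$ and $y^3-y$ gives

$$8+4b+2b_{24}+b_{28}=0,\qquad84+10b+b_{24}=4096N_3.$$

For even $H$, the polynomials $y^2$ and $y^4-y^2$ give

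$$64+16b+4b_{24}+b_{28}=0,\qquad336+20b+b_{24}=1024N_4.$$

Two words of weight four in one coset of $\mathrm{RM}(3,6)$ partition a 3-flat. So $N_4=2$ for $I_4$ and $N_4=16$ for $C_4$. Also $N_3=1$ for $I_3$. For the remaining types these numbers are zero.

Finally, define $\gamma=b_{28}+\pi-124\nu+8928$. We obtain the following table.

| type | $m$ | $b$ | $b_{24}$ | $b_{28}$ | $\gamma$ |
|---|---|---|---|---|---|
| $I_3$ | 15 | 278 | 1232 | −3584 | −2468 |
| $I_5$ | 3 | 22 | −304 | 512 | 1628 |
| $I_7$ | 0 | −42 | 336 | −512 | 604 |
| $I_4$ | 7 | 108 | −448 | 0 | −304 |
| $I_6$ | 1 | −20 | 64 | 0 | 1232 |
| $C_4$ | 30 | 556 | 4928 | −28672 | 80336 |
| $C_6$ | 6 | 44 | −1216 | 4096 | 20944 |
| $C_8$ | 0 | −84 | 1344 | −4096 | −10288 |

### 4.3 The identity

Each of the 127 nonzero linear forms $\alpha$ splits $\mathbb F_2^7$ into hyperplanes $H_\alpha$ and $H'_\alpha$. Put $S_\alpha=b(H_\alpha)+b(H'_\alpha)$.

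**Proposition 2.** Suppose all 254 hyperplane restrictions of $f$ have $\mathrm{nl}_3\ge3$. Then

$$7a=\sum_\alpha S_\alpha,\qquad a_{24}=\sum_Hb_{24}(H),\qquad a_{28}=\frac{a^2}2+420a-\frac12\sum_\alpha S_\alpha^2+\sum_H\gamma(H).$$

*Proof.* A 4-flat lies in seven hyperplanes. A word of the second or third Kasami–Tokura kind lies in exactly one. This proves the first two formulas. It also gives $a_{28}=\sum_Hb_{28}(H)+X$, where $X$ is the sum of $\chi$ over the words of the fourth kind.

These words are the sums $A+A'$ of two 4-flats whose three-dimensional normal spaces meet trivially. They lie in no hyperplane. The word determines the pair $\{A,A'\}$, because any other 4-flat meets $A\cup A'$ in at most $8+4<14$ points.

For a three-dimensional space $N$ of linear forms, let $s(N)$ be the sum of $\chi$ over the eight 4-flats with normal space $N$. Then $a=\sum_Ns(N)$ and $S_\alpha=\sum_{N\ni\alpha}s(N)$. For a two-dimensional space $L$, put $S_L=\sum_{N\supset L}s(N)$. Möbius inversion on subspaces, with coefficients $1,-1,2,-8$, gives

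$$2X=\sum_{N\cap N'=0}s(N)s(N')=a^2-\sum_\alpha S_\alpha^2+2\sum_LS_L^2-8\sum_Ns(N)^2.$$

Let $e=\frac13\sum_H\nu(H)$ be the number of even 5-flats. The number $S_L$ is the sum of $\beta$ over four parallel 5-flats, and any two of these form a hyperplane. On even 5-flats we have $\beta^2=60\beta+124$. Also $\sum_K\beta(K)=7a$. Hence

$$\sum_LS_L^2=\sum_K\beta(K)^2+\sum_H\pi(H)=420a+124e+\sum_H\pi(H).$$

There are 94488 four-flats and 10668 five-flats. Each 5-flat is the union of 62 ordered pairs of parallel 4-flats. Hence

$$\sum_Ns(N)^2=94488+62(2e-10668)=124e-566928.$$

Substitute these two expressions, using $372e=124\sum_H\nu(H)$ and $4\cdot566928=254\cdot8928$. ∎

## 5. Proof of Theorem A

Suppose that $\mathrm{nl}_3(f)=21$. Then $f$ is odd, so every splitting has one odd half and one even half. We have the classical bound $\rho(2,6)\le\rho(2,5)+\rho(1,5)=6+12$ (see [S]). By (1), every half has $\mathrm{nl}_3\ge3$.

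Add five times (4) to (3) and apply Proposition 2. With $\varphi=23b_{24}+\gamma$, this gives

$$1231604+2610a+\frac{a^2}2+\sum_\alpha\Big(\varphi(H_\alpha)+\varphi(H'_\alpha)-\frac{S_\alpha^2}2\Big)=0.$$

Since $1330a=190\sum_\alpha S_\alpha$, completing the square turns this into

$$\frac{(a+1280)^2}2+412404+\sum_\alpha W_\alpha=0,\tag{6}$$

where

$$W_\alpha=\varphi(H_\alpha)+\varphi(H'_\alpha)+190S_\alpha-\frac{S_\alpha^2}2.$$

The value of $W_\alpha$ depends only on the types of the two halves:

| | $C_8$ | $I_6$ | $C_6$ | $I_4$ | $C_4$ |
|---|---|---|---|---|---|
| $I_7$ | −2922 | −2666 | 1686 | 8086 | 167574 |
| $I_5$ | 1558 | −2282 | −2026 | 278 | 131094 |
| $I_3$ | 64534 | 44310 | 28182 | 14102 | 30230 |

So the left side of (6) is at least $412404-127\cdot2922=41310$, a contradiction. ∎

## 6. Proof of Theorem B

A six-point circuit in $\mathbb F_2^4$ is the support of a nondegenerate quadratic, and every quadratic of weight six has such a support. The 15 differences of a six-point circuit are the 15 nonzero vectors, each occurring once.

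**Lemma 3.** Suppose a seven-variable function with $\mathrm{nl}_3\ge20$ has complementary halves $g,g'$, both of type $I_5$. Then their directions $U,U'$ are equal.

*Proof.* We first restate (P4) without coordinates. Let a function of type $I_5$ with direction $U'$ have $\mathrm{nl}_2=15$. After flipping the value at its first moment, it is quadratic on each of the four cosets of $U'$. The four polar forms sum to a nondegenerate form $\sigma$, which depends only on the coset of the function modulo cubics.

Let $\Lambda$ be the five-dimensional space of alternating forms on $U'$ modulo $\sigma$. Let $\mathcal P\subset\Lambda$ consist of the classes both of whose members are nondegenerate. In the coordinates of (P4), the Pfaffian shows that $\mathcal P$ is given by

$$q_{36}+q_{45}=1,\qquad q_{34}q_{56}+q_{35}q_{46}=1.$$

So $\mathcal P$ is a six-point circuit in an affine hyperplane of $\Lambda$ that misses zero.

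The differences of the four polar forms give three elements of $\Lambda$ with sum zero, one for each nonzero element of $\mathbb F_2^6/U'$. Inspecting (P4) shows:

(∗) Two of these three differences are distinct elements of $\mathcal P$.

Now add a common cubic to both halves so that $g$ is the indicator of five points $p_1,\dots,p_5$. Let $A$ be the 4-flat they span, and put $p_0=\sum_{i=1}^5p_i$. The circuit $\Sigma=\{p_0,\dots,p_5\}$ is the support of a nondegenerate quadratic on $A$.

The six sets $(\Sigma+p_0+p_i)\setminus\{p_0\}$, for $0\le i\le5$, each have five points. They differ from $g$ by cubics $1_A\ell_i$, where the $\ell_i$ are derivatives of that quadratic. The linear parts of the $\ell_i$ form a six-point circuit in $U^*$. By (1) and (P3), all six functions $g'+1_A\ell_i$ have $\mathrm{nl}_2=15$, so the description above applies to each of them.

Suppose $\dim(U\cap U')=2$. Some $\ell_i+\ell_j$ has linear part nonzero on $U\cap U'$. Then $1_A(\ell_i+\ell_j)$ has degree three on the cosets of $U'$. This is impossible, since it is a difference of two quadratics there.

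Suppose $\dim(U\cap U')=3$. Write $U^\perp=\langle\xi,\eta\rangle$ with $\xi$ vanishing on $U'$. Adding $1_A\ell_i$ adds $\eta\wedge\ell_i$ to the polar forms on the two cosets of $U'$ where $\xi=\xi(A)$. So the three differences have the form

$$z,\qquad d_i=d+\eta\wedge\ell_i,\qquad d_i+z,$$

with $z$ and $d$ independent of $i$. The map $\ell\mapsto\eta\wedge\ell$ from $U^*$ to $\Lambda$ has a one-dimensional kernel. Hence the $d_i$ take exactly five values, and these lie in a 3-flat.

If $z\notin\mathcal P$, then (∗) makes $\{d_i,d_i+z\}$ the unique pair in $\mathcal P$ with difference $z$. This allows only two values of $d_i$.

If $z\in\mathcal P$, the five values remain distinct modulo $z$, because their differences are represented by degenerate forms. By (∗), they are congruent modulo $z$ to the five points of $\mathcal P\setminus\{z\}$. No nonempty even subset of these points has sum $0$ or $z$. So they are affinely independent modulo $z$ and cannot lie in a 3-flat.

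Both cases are impossible, so $U=U'$. ∎

Now let $f$ have degree six, with first moment $u\ne0$ and second moment $M$. Since $f$ is even, it suffices to derive a contradiction from $\mathrm{nl}_3(f)\ge20$.

**The possible splittings.** By (1) and (P3), no half has type $I_0$ or $I_1$. Applying them again, every half has $\mathrm{nl}_3\ge4$.

The 64 forms $\alpha$ with $\alpha\cdot u=1$ give two odd halves. The other 63 give two even halves whose first moments sum to $u$. One of these has type $I_4$ or $I_6$. Moreover, any half complementary to one of type $I_4$, $I_6$ or $C_8$ has $\mathrm{nl}_3\ge6$.

This leaves the following splittings, where $\psi=20b_{24}+\gamma$.

| types | number | $S_\alpha$ | $\psi(H_\alpha)+\psi(H'_\alpha)-S_\alpha^2/2$ |
|---|---|---|---|
| $I_7,I_7$ | $64-n_1-n_2$ | −84 | 11120 |
| $I_7,I_5$ | $n_1$ | −20 | 2672 |
| $I_5,I_5$ | $n_2$ | 44 | −9872 |
| $I_6,I_6$ | $63-n_3-n_4-n_5$ | −40 | 4224 |
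| $I_6,C_8$ | $n_3$ | −104 | 13696 |
| $I_6,C_6$ | $n_4$ | 24 | −1152 |
| $I_4,C_6$ | $n_5$ | 152 | −24192 |

**Two equations.** The formula $7a=\sum S_\alpha$ gives $a=64k-1128$, where $k$ is an integer and

$$7k=n_1+2n_2-n_3+n_4+3n_5.\tag{7}$$

By (5) and Proposition 2, the last column, summed over all $\alpha$, equals $-615296-1940a-a^2/2$. After division by 256 this reads

$$8k^2+203k+160=33n_1+82n_2-37n_3+21n_4+111n_5.$$

Subtracting 37 times (7) gives

$$n_2=k^2-7k+20+\frac{n_1}2+2n_4\ \ge\ 8+2n_4.\tag{8}$$

**One inequality.** Take a splitting $\alpha$ of type $(I_5,I_5)$. By Lemma 3, its halves have a common direction $U$. There are three five-dimensional spaces $V$ with $U\subset V\subset\ker\alpha$. For each of them, both halves contain a cubic coset of $V$.

The union $H$ of these two cosets is an even hyperplane with zero first moment. It contains a cubic 5-flat, so it has type $C_6$. Also $\alpha$ vanishes on the direction $U_H$ of $f|_H$.

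For a given $H$ of type $C_6$, the number of forms $\alpha\in U_H^\perp$ with $\alpha\cdot u=1$ is four if $u\notin U_H$, and zero otherwise. Let $n_5'$ count the splittings of type $(I_4,C_6)$ with $u\notin U_H$. Counting the pairs $(\alpha,H)$ gives

$$3n_2\le4(n_4+n_5').\tag{9}$$

Together with (8), this forces $n_5\ge n_5'\ge6$.

**Conclusion.** For $\alpha\in u^\perp$, the two halves have first moments $M\alpha$ and $M\alpha+u$. So $n_3+n_4+n_5$ is the number of nonzero vectors in the radical of the alternating form $M$ on the six-dimensional space $u^\perp$. This number is 0, 3, 15 or 63. The first two values are excluded by $n_5\ge6$.

Suppose it is 63. Then $M=uu^{\mathsf T}+uw^{\mathsf T}+wu^{\mathsf T}$ for some $w$, so $f+\delta_w+\delta_{w+u}$ is quartic. Let $H$ be a half of type $C_6$. Modulo cubics, the complementary half is the sum of $\delta_w+\delta_{w+u}$ and a circuit of direction $U_H$. We may translate this circuit so that it contains $w$. If $u\notin U_H$, six independent points remain, so the complementary half has type $I_6$. Thus $n_5'=0$, a contradiction.

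Suppose it is 15. Then (7), (9) and (8) give, in turn,

$$7k+15=n_1+2n_2+2n_4+4n_5\ \ge\ 5n_2-2n_4\ \ge\ 5(k^2-7k+20).$$

So $(5k-17)(k-5)\le0$. By (8), $n_1$ is even, so the first equality shows that $k$ is odd. Hence $k=5$ and equality holds throughout. This forces $n_1=n_4=0$, $n_2=10$ and $4n_5=30$, which is impossible. ∎
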